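\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\br}{\bar\rho}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Exact heat kernel tails for volatility models\\ with a degenerate small-noise limit}
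\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the stochastic volatility model
\begin{equation}\label{model}
dX_t=(\alpha(X_t)+\beta X_t)\,dt+\sigma X_t^{\gamma}dB_t,\qquad
dY_t=-\tfrac12X_t^{2\delta}dt+X_t^{\delta}(\rho\,dB_t+\br\,dW_t),
\end{equation}
with $X_0=x$, $Y_0=0$, $\br=\sqrt{1-\rho^2}$, $\gamma<1$ and $\gamma+\delta\ge1$. Rescaling turns the tails of the log-price $Y_T$ into a small-noise problem that starts at a singularity of the coefficients, where the known heat kernel expansions fail. We determine the density of $Y_T$ up to a factor $1+o(1)$, in both tails, for all mean-reverting models of this family and all $\rho\in(-1,1)$. No explicit transform and no Feller condition is needed. For $\gamma+\delta=1$ the tails have the Heston form, which settles the case left open by Deuschel, Friz, Jacquier and Violante. For $\gamma+\delta>1$ the right tail is of a different nature. If $\rho<0$, its exponent is $y/(1-\rho^2)+c\,y^{\nu}(1+o(1))$ with an explicit $\nu\in(1/3,1)$, and the maturity enters only through a multiplicative constant. If $\rho>0$, it is proportional to the rate at which the expected price decreases.

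\smallskip\noindent
\emph{Key words and phrases}: heat kernel asymptotics, CEV and square-root diffusions, Laplace method, turning points, implied volatility.
\end{abstract}

\section{Introduction}

Laplace's method on Wiener space \cite{Bismut,BenArous} refines the Wentzell--Freidlin estimates into asymptotics for densities. In the version of Deuschel, Friz, Jacquier and Violante \cite{DFJV1}, one coordinate of a diffusion with smooth coefficients and noise $\eps\,dB$ has a density of the form
\[
e^{-c_1/\eps^2+c_2/\eps}\,\eps^{-1}(c_0+O(\eps)),
\]
provided the most likely paths are non-degenerate. When a model has a space scaling, this gives the tail of a density at a fixed time, and from there the implied volatility at extreme strikes. The correlated Stein--Stein model was solved in this way in \cite{DFJV2}.

The method stops at the model \eqref{model}. The rescaled factor $\eps^{1/(1-\gamma)}X$ starts, in the limit, at the point where $x^\gamma$ is singular, and the limiting control equation has many solutions. The obstruction is real. In the Heston model ($\gamma=\delta=1/2$, $\alpha\equiv a$), a formal use of the expansion gives the prefactor $y^{-1/2}$, whereas the explicit Fourier transform gives $y^{a/\sigma^2-3/4}$ \cite{GS,FGGS}. In \cite[Section 5.3]{DFJV2}, a direct treatment of this model, and of the non-affine models of Lions and Musiela \cite{LM} with the same scaling ($\gamma+\delta=1$), is left open. Conforti, De Marco and Deuschel \cite{CDD} took the first step by proving a pathwise large deviation principle for the rescaled factor. It yields logarithmic tails for functionals of $X$. They name the heat kernel of the two-dimensional model as the goal.

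For $\gamma+\delta>1$ there is no exact scaling at all. This case includes the usual extension of Heston's model in which the variance is a CEV process ($\delta=1/2<\gamma$). Andersen and Piterbarg \cite{AP} and Lions and Musiela \cite{LM} studied the martingale property and the moments of the price $e^{Y}$. For negative correlation the critical moment is $1/(1-\rho^2)$, which gives the slope of the smile by Lee's formula \cite{Lee}. Sharper estimates are available for the one-dimensional factor (Aly \cite{Aly}) and for $L^p$ norms of Gaussian processes (Fatalov \cite{Fatalov}). We know of no asymptotic equivalent for the density of $Y_T$ in these non-affine models.

We provide such equivalents under the following assumptions, in which $B$ and $W$ are independent Brownian motions.
\begin{itemize}
\item[(H1)] $\gamma\in(0,1)$, $\delta\ge1-\gamma$, $\sigma>0$, $x>0$, $\beta\in\R$ and $|\rho|<1$.
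\item[(H2)] $\alpha\in C^\infty(0,\infty)$. The function $\tilde\alpha(u)=u^{1-2\gamma}\alpha(u)$ has a limit $a$ at infinity, $\int_1^\infty|\tilde\alpha(u)-a|\,du/u<\infty$, and $u^j\tilde\alpha^{(j)}(u)$ is bounded on $[1,\infty)$ for every $j$.
\item[(H3)] Either $X$ is stopped when it reaches zero; or $\gamma\ge1/2$, $\alpha$ is locally Lipschitz on $[0,\infty)$, $\alpha(0)\ge0$, and $X$ is the non-negative strong solution.
\end{itemize}
A constant $\alpha\ge0$ is allowed if $\gamma=1/2$ (then $a=\alpha$) or $\gamma>1/2$ (then $a=0$). The choice $\alpha\equiv0$ is allowed for every $\gamma$. Let $f_T$ be the density of $Y_T$, and set
\[
p=\frac{\delta}{1-\gamma}\ge1,\qquad \theta=\frac{2a-\gamma\sigma^2}{2\sigma^2(1-\gamma)},\qquad \nu=\frac{p+3}{3p+1}.
\]

\begin{theorem}\label{t:intro}
Assume (H1)--(H3) and fix $T>0$. Below, $C$ is a positive constant that changes from one formula to the next.
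\begin{itemize}
\item[(a)] If $p=1$, there are $s_-<0<s_+$ and $c_\pm>0$ such that, as $y\to\pm\infty$,
\[
f_T(y)\sim C|y|^{(\theta-1)/2}\exp\bigl(-s_\pm y+c_\pm\sqrt{|y|}\bigr).
\]
\item[(b)] If $p>1$, then as $y\to-\infty$
\[
f_T(y)\sim C|y|^{\frac{\theta+1}{2p}-1}e^{-\Lambda_T(y)},
\]
where $\Lambda_T$ is the action \eqref{Lambda}, of order $|y|^{1/p}$. If $\rho=0$, the identity $f_T(y)=e^{-y}f_T(-y)$ then gives the right tail.
\item[(c)] If $p>1$, $\rho<0$ and $\beta<0$, then as $y\to+\infty$
\[
f_T(y)\sim Cy^{\nu/2-1}e^{-\Lambda^*(y)},\qquad \Lambda^*(y)=\frac{y}{1-\rho^2}+(c_*+o(1))\,y^\nu .
\]
The function $\Lambda^*$, given by \eqref{Lambdastar}, does not depend on $T$.
\item[(d)] If $p>1$ and $\rho>0$, then $f_T(y)\sim Cy^{-2p/(p+1)}e^{-y}$ as $y\to+\infty$.
\end{itemize}
\end{theorem}

Part (a) answers the question of \cite{DFJV2}. It accounts for the Heston prefactor, since in that model $(\theta-1)/2=a/\sigma^2-3/4$. The theorem covers both tails of every model with $\beta<0$. The one case it does not cover under (H1)--(H3) is the right tail for $p>1$, $\rho<0$ and $\beta\ge0$.

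Three mechanisms are involved. In (a) and (b) the volatility leaves the singularity at once and follows an optimal path. The singularity contributes the power $|y|^{\theta/(2p)}$, and the main task is to show that paths lingering near zero are negligible at the level of the prefactor.

In (c) there is no optimal path on the scale of \cite{CDD}. Heuristically, the volatility makes one spike of vanishing duration at a random time. The proof is spectral. The moment generating function, integrated over maturities, has a cut starting at the critical moment, and its jump across the cut is a tunnelling probability. This idea goes back to the work of Bender and Wu on the anharmonic oscillator \cite{BW}.

In (d) the volatility explodes under the share measure, as is known from \cite{Sin,AP,LM}, and the tail comes from explosions just after $T$. In (c) and (d) the parabolic Harnack inequality converts averages over the maturity into pointwise asymptotics.

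Section \ref{s:main} gives the precise statements and their consequences for the smile, and Section \ref{s:proofs} the proofs. Three lemmas on ordinary differential equations are proved in Appendix \ref{app}.

\section{Main estimates}\label{s:main}

We use the Lamperti variable $Z=X^{1-\gamma}/(\sigma(1-\gamma))$, with initial value $z_0$. Put $\kappa=\beta(1-\gamma)$ and $\lambda=(\sigma(1-\gamma))^p$. Then $X^\delta=\lambda Z^p$ and, as long as $Z>0$,
\[
dZ=(\kappa Z+g(Z))\,dt+dB,\qquad g(z)=\frac{2\tilde\alpha(u)-\gamma\sigma^2}{2\sigma^2(1-\gamma)\,z},
\]
where $u$ is the value of $X$ corresponding to $z$. By (H2), as $z\to\infty$,
\begin{equation}\label{g}
zg(z)\to\theta,\qquad g^{(j)}(z)=O(z^{-1-j}),\qquad
\int_{z_0}^z\Bigl(g(z')-\frac\theta{z'}\Bigr)dz'\to\mathfrak a:=\int_x^\infty\frac{\tilde\alpha(u)-a}{\sigma^2u}\,du .
\end{equation}
For a path $\phi$ on $[0,T]$, let $\|\phi\|$ be its supremum norm, and define
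\[
\cE(\phi)=\frac12\int_0^T(\dot\phi-\kappa\phi)^2,\quad
\sI(\phi)=\lambda^2\int_0^T|\phi|^{2p},\quad
\sM(\phi)=\lambda\Bigl(\frac{|\phi_T|^{p+1}-|\phi_0|^{p+1}}{p+1}-\kappa\int_0^T|\phi|^{p+1}\Bigr),
\]
\begin{equation}\label{Lambda}
\Lambda_T(y)=\min_{\phi\in H^1,\ \phi_0=z_0}\Bigl\{\cE(\phi)+\frac{(y+\sI(\phi)/2-\rho\sM(\phi))^2}{2\br^2\,\sI(\phi)}\Bigr\}.
\end{equation}
Let $\cH=\{k\in H^1:k_0=0\}$, with norm $|k|^2=2\cE(k)$, and let $\cH_+$ be the set of its non-negative elements.

Fix a sign $\varsigma=\pm1$, with $\varsigma=-1$ if $p>1$. The optimal path $\phi_*\in\cH_+$ is defined as follows; Lemma \ref{l:path} shows that it exists and is unique.
\begin{itemize}
\item If $p>1$, it minimizes $\cE$ under the constraint $\sI=2$.
\item If $p=1$, let $[s_-,s_+]$ be the set of $s$ for which the quadratic form
\[
\mathcal Q_s(\phi)=\frac12\int_0^T\bigl(\dot\phi-(\kappa+s\rho\lambda)\phi\bigr)^2-\frac{s^2-s}2\,\sI(\phi)
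\]
is non-negative on $\cH$. Then $\phi_*$ is determined by $\mathcal Q_s(\phi_*)=0$ and $\partial_s\mathcal Q_s(\phi_*)=-\varsigma$ at $s=s_\varsigma$.
\end{itemize}

\begin{theorem}\label{t:laplace}
As $y\to\varsigma\infty$,
\[
f_T(y)\sim C_0\,e^{\mathfrak a}z_0^{-\theta}\,|y|^{\frac{\theta+1}{2p}-1}e^{-\Lambda_T(y)},
\]
where $C_0>0$ is given by \eqref{C0} and depends only on $(T,p,\kappa,\lambda,\rho,\theta,\varsigma)$. If $p>1$, then $\Lambda_T(y)\sim\cE(\phi_*)|y|^{1/p}$. If $p=1$, then $\Lambda_T(y)-s_\varsigma y+z_0\dot\phi_*(0)\sqrt{|y|}$ has a finite limit, and $\dot\phi_*(0)>0$.
\end{theorem}

\begin{remark}
The function $\alpha$ enters only through $a$ and $\mathfrak a$. Its values below $x$ and the behaviour of $X$ at zero play no role. For $\gamma=\delta=1/2$ and $a\ge0$, both tails of $f_T$ are therefore $e^{\mathfrak a}$ times those of the Heston density with constant $a$, which are explicit \cite{FGGS}.
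\end{remark}

Now let $p>1$, $\rho<0$, $\beta<0$, and put $s_*=1/\br^2$. For $s>s_*$, define
\begin{equation}\label{P}
P_s(z)=\kappa^2z^2+2s\rho\lambda z^p\Bigl(\kappa z+g(z)+\frac p{2z}\Bigr)-s(s\br^2-1)\lambda^2z^{2p},
\end{equation}
\begin{equation}\label{Lambdastar}
A(s)=2\int_{z_0}^\infty\sqrt{\max(P_s(z),0)}\,dz,\qquad \Lambda^*(y)=\inf_{s>s_*}\{sy+A(s)\}.
\end{equation}
With $\mathrm B$ the Beta function, set
\[
b=2s_*\rho\kappa\lambda>0,\quad \ell=\frac{p+3}{2(p-1)},\quad
A_0=\frac{2\sqrt b}{p-1}\,\mathrm B\Bigl(\ell,\frac32\Bigr)\Bigl(\frac b{\lambda^2}\Bigr)^{\ell},\quad
c_*=\frac{(\ell A_0)^{1-\nu}}{\nu}.
\]

\begin{theorem}\label{t:spike}
Let $p>1$, $\rho<0$ and $\beta<0$. There is a continuous, strictly positive function $T\mapsto C_T$ such that, locally uniformly in $T>0$,
\[
f_T(y)\sim C_T\,y^{\nu/2-1}e^{-\Lambda^*(y)},\qquad y\to+\infty .
\]
Moreover $\Lambda^*(y)-s_*y\sim c_*y^\nu$. The Laplace transform of $C_T$ is given by \eqref{Chat}.
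\end{theorem}

\begin{theorem}\label{t:explosion}
Let $p>1$ and $\rho>0$. The function $T\mapsto\E e^{Y_T}$ is $C^1$ on $(0,\infty)$ with strictly negative derivative, and, locally uniformly in $T>0$,
\[
f_T(y)\sim\Bigl(-\frac{d}{dT}\E e^{Y_T}\Bigr)\frac2{\lambda^2}\Bigl(\frac{2\rho(p+1)}{\lambda}\,y\Bigr)^{-\frac{2p}{p+1}}e^{-y},\qquad y\to+\infty .
\]
\end{theorem}

These three results contain Theorem \ref{t:intro}. The symmetry in part (b) is read off from \eqref{mix} below.

\subsection{Implied volatility asymptotics}

Let $\Sigma_T(k)$ be the Black--Scholes implied volatility at log-strike $k$. We state the outcome for the parameter range most common in equity markets.

\begin{corollary}\label{c:smile}
Let $p>1$, $\rho<0$ and $\beta<0$. As $k\to+\infty$,
\begin{align*}
\sqrt T\,\Sigma_T(k)&=\sqrt{2k\,\frac{1-|\rho|}{1+|\rho|}}-(1+o(1))\,\frac{c_*\br(1-|\rho|)}{\sqrt2\,|\rho|}\,k^{\nu-1/2},\\
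\sqrt T\,\Sigma_T(-k)&=\sqrt{2k}-(1+o(1))\sqrt{2\cE(\phi_*)}\;k^{1/(2p)} .
\end{align*}
\end{corollary}

\begin{remark}
For a CEV variance ($\delta=1/2$) one has $\nu=(7-6\gamma)/(5-2\gamma)$. The correction to Lee's formula in the right wing thus diverges for $1/2<\gamma<9/10$ and tends to zero for $\gamma>9/10$.
\end{remark}

\section{Proof of the main estimates}\label{s:proofs}

The letters $c,C$ denote positive constants. We write $\zeta_z$ for the hitting time of $z$ by $Z$, and put $z_1=z_0/2$ and $Z_t^*=\max_{[0,t]}Z$.

\subsection{Preliminary bounds}

Let $I_t=\int_0^t\lambda^2Z^{2p}\,ds$ and $M_t=\int_0^t\lambda Z^p\,dB$. Given $B$, the variable $Y_T$ is Gaussian, so
\begin{equation}\label{mix}
f_T(y)=\E\Bigl[\frac1{\sqrt{2\pi\br^2I_T}}\exp\Bigl(-\frac{(y+I_T/2-\rho M_T)^2}{2\br^2I_T}\Bigr)\Bigr].
\end{equation}
Since $I_t\ge c\,(t\wedge\zeta_{z_1})$ and $\Prob(\zeta_{z_1}<t)\le Ce^{-c/t}$, we have
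\begin{equation}\label{neg}
\|I_t^{-1}\|_{L^j}\le C_j(1+1/t)\qquad\text{for all } j\ge1.
\end{equation}
In particular $f_T$ is continuous.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[z_1,\infty)$. Let $\Gamma\ge0$ be the primitive of $\lambda z^p\chi(z)$ that equals $\lambda z^{p+1}/(p+1)$ on $[z_1,\infty)$. It\^o's formula gives
\begin{equation}\label{ito}
M_t=\Gamma(Z_t)-\Gamma(Z_0)-\int_0^t\bigl(\lambda\kappa Z^{p+1}+\mathsf c(Z)\bigr)ds+N_t,\qquad N_t=\int_0^t\lambda Z^p(1-\chi(Z))\,dB.
\end{equation}
Here $|\mathsf c(z)|\le C(1+z^{p-1})$, and $\mathsf c(z)=\lambda(z^pg(z)+\frac p2z^{p-1})$ for $z\ge z_1$. The martingale $N$ has a bounded integrand and is constant while $Z\ge z_1$.

For $\gamma\ge1/2$ and bounded Lipschitz $\alpha$, the first part of the next lemma is the upper bound of \cite{CDD}. We use the same exponential martingale argument.

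\begin{lemma}\label{l:ld}
The paths $\eps Z$ satisfy the large deviation upper bound on $C[0,T]$, at speed $\eps^{-2}$, with the good rate function equal to $\cE$ on $\cH_+$ and to $+\infty$ elsewhere. For every $C$ there is $t>0$ such that $\E\exp(C(Z_t^*)^2)<\infty$.
\end{lemma}

\begin{proof}
The process $\hat Z=z_1+\int_{z_1}^Z\chi$ stays within $z_1$ of $Z$. It satisfies $d\hat Z=(\kappa\hat Z+O(1))dt+d\hat B$ with $\hat B=\int\chi(Z)dB$. So $Z$ is at a bounded distance from $\int_0^te^{\kappa(t-s)}d\hat B_s$. The martingale $\hat B$ is a Brownian motion run by a $1$-Lipschitz clock. This gives the second claim and the exponential tightness of $\eps\hat B$. For step functions $h$ we have $\E\exp(\int h\,d\hat B)\le\exp(\frac12\int h^2)$. By Chebyshev's inequality, $\eps\hat B$ therefore satisfies Schilder's upper bound. The contraction principle and $Z\ge0$ finish the proof.
\end{proof}

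\subsection{Laplace's method at the singular point}

This section proves Theorem \ref{t:laplace}. Put $\eps=|y|^{-1/(2p)}$, $\tau=\eps^{p-1}$ and
\[
\cN_\tau=\frac{\varsigma+\sI/2-\tau\rho\sM}{\br\sqrt\sI},\qquad J_\eps=\cE+\frac{\cN_\tau^2}{2\tau^2}.
\]
By scaling, $\eps^2\Lambda_T(y)$ is the minimum of $J_\eps$ over paths with $\phi_0=\eps z_0$. If $p=1$, let $\cN=\cN_1$ and $J_0=\cE+\cN^2/2$. If $p>1$, let $\cN=\cN_0$, and let $J_0=\cE$ on $\{\sI=2\}$ and $J_0=+\infty$ elsewhere. Away from the zero path, $\cN_\tau$ is $C^2$ for the supremum norm, and its derivatives are jointly continuous in $(\tau,\phi)$.

\begin{lemma}\label{l:path}
The path $\phi_*$ is well defined and is the unique minimizer of $J_0$ on $\cH_+$. It is $C^2$, positive on $(0,T]$, and $\dot\phi_*(0)>0$. There is $\mu_*$ such that $\langle\phi_*,k\rangle=\mu_*D\cN(\phi_*)k$ for $k\in\cH$. There are $c>0$ and $K>0$, with $K=1$ if $p=1$, such that the quadratic form
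\[
\cB(u)=\mu_*D^2\cN(\phi_*)(u,u)-K\bigl(D\cN(\phi_*)u\bigr)^2
\]
satisfies $\cB(k)\le(1-c)|k|^2$ on $\cH$. If $p=1$, then $J_0(\phi_*)=|s_\varsigma|$ and $-\mu_*=\cN(\phi_*)=s_\varsigma\br\sqrt{\sI(\phi_*)}$.
\end{lemma}

The proof is in Appendix \ref{app}.

\emph{Step 1: the minimizers.}
Since $J_\eps(|\phi|)=J_\eps(\phi)$, the direct method gives a minimizer $\phi^\eps\ge0$ with $\phi^\eps_0=\eps z_0$. Compare it with $\eps z_0e^{\kappa t}+c_\eps\phi_*$, where $c_\eps=1$ if $p=1$, and where $c_\eps\to1$ is chosen so that $\cN_\tau=0$ if $p>1$. This gives $\limsup J_\eps(\phi^\eps)\le J_0(\phi_*)$. By weak compactness, lower semicontinuity and uniqueness, $\phi^\eps\to\phi_*$ uniformly and $\eps^2\Lambda_T(y)\to J_0(\phi_*)$.

Put $h=\dot\phi^\eps-\kappa\phi^\eps$ and $\mu_\eps=-\cN_\tau(\phi^\eps)/\tau^2$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\int_0^Th\,(dk-\kappa k\,dt)=\mu_\eps D\cN_\tau(\phi^\eps)k,\qquad k\in\cH .
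\end{equation}
Taking $k=\phi_*$ shows that $\mu_\eps\to\mu_*$. Then \eqref{EL} is a second order equation with converging coefficients and a converging condition at $T$, so $\phi^\eps\to\phi_*$ in $C^2$. In particular, for small $\eps$,
\begin{equation}\label{ray}
z_0+ct/\eps\le\phi^\eps_t/\eps\le z_0+Ct/\eps,\qquad h_0\ge c,\qquad \|h\|+\|\dot h\|\le C.
\end{equation}
We define the left side of \eqref{EL} for any continuous path by integration by parts. Then \eqref{EL} extends to all continuous $k$ with $k_0=0$.

For $p=1$, the Hessian of $J_0$ at $\phi_*$ is $|k|^2-\cB(k)$, which is coercive. By the implicit function theorem, $\min J_0$ is a smooth function of the initial point $\eps z_0$. Its derivative at $0$ is $-\dot\phi_*(0)$, as one sees by differentiating \eqref{J0} and integrating by parts. This proves the statements on $\Lambda_T$.

\emph{Step 2: an exact formula and a pathwise bound.}
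Put $\mathsf r=M_T-\sM(Z)$. By \eqref{ito}, $|\mathsf r|\le C(1+\|Z\|^{p-1})+|N_T|$. Define
\[
u=Z-\frac{\phi^\eps}\eps,\qquad \mathsf b=\frac{\tau^2\rho\,\mathsf r}{\br\sqrt{\sI(\eps Z)}},\qquad
\hat\cN=\cN_\tau(\eps Z)-\eps^2\mathsf b,
\]
\[
\Delta=\frac{\hat\cN-\cN_\tau(\phi^\eps)}\eps,\qquad R=\frac{\mu_\eps}\eps\bigl(\Delta-D\cN_\tau(\phi^\eps)u\bigr).
\]
The exponent in \eqref{mix} is $-\hat\cN^2/(2\eps^2\tau^2)$. Expanding the square and using \eqref{EL}, we get
\begin{equation}\label{exact}
f_T(y)=\eps^pe^{-\Lambda_T(y)}\,\E\Bigl[\frac{\mathcal D\;e^{R-\Delta^2/(2\tau^2)}}{\sqrt{2\pi\br^2\sI(\eps Z)}}\Bigr],\qquad
\log\mathcal D=\frac1\eps\int_0^Th\,(dZ-\kappa Z\,dt)-\frac1{2\eps^2}\int_0^Th^2 .
\end{equation}

Let $\xi_t=\int_0^te^{\kappa(t-s)}dB_s$; its Cameron--Martin space is $\cH$. Put $\cB_\eta(u)=\frac12\cB(u)+\eta\|u\|^2$. As $\cB$ is continuous for the supremum norm,
\begin{equation}\label{shift}
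\cB_\eta(u+u')\le\cB_{2\eta}(u)+C_\eta\|u'\|^2 .
\end{equation}
The restriction of $\cB$ to $\cH$ is of trace class, with eigenvalues at most $1-c$. Hence $e^{\cB(\xi)/2}\in L^j$ for some $j>1$. By H\"older's inequality and Fernique's theorem, we can fix $\eta>0$ such that
\begin{equation}\label{integrable}
\E\,e^{\cB_{4\eta}(\xi)}<\infty .
\end{equation}

Let $\cU=\{\|\eps Z-\phi_*\|<r\}$ with $r$ small. On $\cU$ we have $|\mathsf b|\le C\tau(1+|N_T|)$. By Taylor's formula, for some $\tilde\phi$ between $\phi^\eps$ and $\eps Z$,
\begin{equation}\label{taylor}
\Delta=D\cN_\tau(\phi^\eps)u+\tfrac\eps2D^2\cN_\tau(\tilde\phi)(u,u)-\eps\mathsf b,\qquad
R=\tfrac{\mu_\eps}2D^2\cN_\tau(\tilde\phi)(u,u)-\mu_\eps\mathsf b .
\end{equation}
Apply the inequality $-\Delta^2/2\le-d^2/2+|d|\,|\Delta-d|$ with $d=D\cN(\phi_*)u$, and note that $\eps\|u\|\le2r$. For $r$ and $\eps$ small enough, we obtain
\begin{equation}\label{dom}
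R-K\Delta^2/2\le\cB_\eta(u)+C(1+|N_T|)\qquad\text{on }\cU .
\end{equation}
Also $K\le\tau^{-2}$ for small $\eps$. We now split the expectation in \eqref{exact} into three parts.

\emph{Step 3: the complement of $\cU$.}
The variable $F_\eps=\hat\cN^2/(2\tau^2)\ge0$ is a function of $(\eps Z,\eps^{2p}\mathsf r)$. The second argument tends to zero superexponentially fast at speed $\eps^{-2}$, by Lemma \ref{l:ld} and the Gaussian tail of $N_T$. When the arguments converge to $(\phi,0)$ with $\phi\in\cH_+$, we have $\liminf F_\eps\ge J_0(\phi)-\cE(\phi)$. Covering a level set of $\cE$ by small balls, as in Varadhan's lemma, gives
\[
\limsup_{\eps\to0}\eps^2\log\E\bigl[1_{\cU^c}e^{-F_\eps/\eps^2}\bigr]\le-\inf\{J_0(\phi):\phi\in\cH_+,\ \|\phi-\phi_*\|\ge r\}<-J_0(\phi_*).
\]
The factor $I_T^{-1/2}$ in \eqref{mix} is absorbed by \eqref{neg} and H\"older's inequality with an exponent close to $1$. So for each fixed $r$, the event $\cU^c$ contributes $O(e^{-c/\eps^2})$ to the expectation in \eqref{exact}.

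\emph{Step 4: paths in $\cU$ that visit $z_1$.}
By Girsanov's theorem and It\^o's formula, on paths that stay above $z_1$ during $[t,T]$, the law of $Z$ given its past has the density
\begin{equation}\label{weight}
w_t=\exp\Bigl(\int_{Z_t}^{Z_T}g(z)\,dz-\int_t^T\bigl(\kappa Zg+\tfrac12g^2+\tfrac12g'\bigr)(Z_s)\,ds\Bigr)
\end{equation}
with respect to the Ornstein--Uhlenbeck law $dZ=\kappa Z\,dt+dB$. By \eqref{g}, $w_t\le C\eps^{-\theta}$ on $\cU$ if $Z_t\in[z_1,z_0]$.

Let $z_2=3z_0/4$ and $S_0=0$. Let $S_j$ be the first visit to $z_2$ after the first visit to $z_1$ that follows $S_{j-1}$. By the strong Markov property, $\Prob(S_j\le T)$ decays geometrically in $j$.

Take $t_0>0$ small, to be fixed below, and then $r$ so small that $Z>z_0$ on $[t_0,T]$ whenever $\cU$ holds and $\eps$ is small. On $\cU\cap\{\zeta_{z_1}\le T\}$ there is then $j\ge1$ such that $S:=S_j\le t_0$ and $Z>z_1$ on $[S,T]$. In particular $N_T=N_S$.

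Fix $j$, use \eqref{dom}, and condition on the past at time $S$. At the cost of a factor $C\eps^{-\theta}$, we may take $Z$ to be an Ornstein--Uhlenbeck process after $S$, and then drop the constraints on that part of the path. The part of $\mathcal D$ over $[S,T]$ is a Cameron--Martin density. After the corresponding shift, $u=\xi^S+u'$. Here $\xi^t_s=\int_t^{s\vee t}e^{\kappa(s-s')}dB_{s'}$, and $u'$ is known at time $S$. By \eqref{ray}, $\|u'\|\le C(Z_S^*+S/\eps)$.

For deterministic $t$, the path $\xi-\xi^t$ is independent of $\xi^t$, and its norm is at most $1$ with probability at least $c$. So \eqref{shift} and \eqref{integrable} give $\sup_t\E e^{\cB_{2\eta}(\xi^t)}<\infty$. By \eqref{shift} again, the conditional expectation of $e^{\cB_\eta(u)}$ is at most $Ce^{C\|u'\|^2}$.

The part of $\log\mathcal D$ over $[0,S]$ is
\[
\frac1\eps\Bigl(h_Sz_2-h_0z_0-\int_0^S(\dot h+\kappa h)Z\,dt\Bigr)-\frac1{2\eps^2}\int_0^Sh^2
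\le-\frac c\eps+\frac{CSZ_S^*}\eps-\frac{cS}{\eps^2},
\]
by \eqref{ray} and $z_2<z_0$, if $t_0$ is small. The contribution of the index $j$ is thus at most
\[
C\eps^{-\theta}e^{-c/\eps}\,\E\Bigl[1_{\{S\le t_0\}}\exp\Bigl(C|N_S|+C_1(Z_{t_0}^*)^2+\frac{C_1S^2-cS}{\eps^2}\Bigr)\Bigr],
\]
where $c$ and $C_1$ do not depend on $t_0$ or $r$. Fix $t_0$ so that $C_1t_0\le c$ and $\exp(C_1(Z^*_{t_0})^2)\in L^4$, which Lemma \ref{l:ld} allows. By H\"older's inequality, the last expectation is at most $C\,\Prob(S_j\le T)^{1/2}$. Summing over $j$, these paths contribute $O(\eps^{-\theta}e^{-c/\eps})$.

\emph{Step 5: the main term.}
On $\{\zeta_{z_1}>T\}$ we have $N_T=0$ and $\mathsf r=-\int_0^T\mathsf c(Z)\,dt$. By \eqref{weight} and the Cameron--Martin formula, the remaining part of the expectation is
\begin{equation}\label{main}
\E\Bigl[1_{\{\xi\in\mathcal O_\eps\}}\frac{w_0\;e^{R-\Delta^2/(2\tau^2)}}{\sqrt{2\pi\br^2\sI(\eps Z)}}\Bigr],\qquad\text{where now } Z=\phi^\eps/\eps+\xi,\quad u=\xi .
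\end{equation}
Here $\mathcal O_\eps$ is the convex set of paths $u$ for which $\cU$ holds and $\min Z>z_1$.

Suppose that $u_\eps\to u$ uniformly, with $u_\eps(0)=0$. By \eqref{ray}, $u_\eps\in\mathcal O_\eps$ eventually, and $Z_t\to\infty$ for every $t>0$. By \eqref{g} and bounded convergence,
\[
\eps^\theta w_0\to w_*:=e^{\mathfrak a}\,(\phi_*(T)/z_0)^\theta\,e^{-\kappa\theta T}.
\]
By \eqref{taylor}, $\Delta\to D\cN(\phi_*)u$ and $R\to\frac12\mu_*D^2\cN(\phi_*)(u,u)+b_*$. Here $b_*=0$ if $p>1$, and $b_*=-s_\varsigma\rho\lambda(\theta+\frac12)T$ if $p=1$.

If $p=1$, dominated convergence applies by \eqref{dom} and \eqref{integrable}. So \eqref{main} is equivalent to
\[
\eps^{-\theta}w_*e^{b_*}\bigl(2\pi\br^2\sI(\phi_*)\bigr)^{-1/2}\,\E e^{\cB(\xi)/2}.
\]

If $p>1$, write $\xi=\xi^\perp+v\,e$, with $e=\phi_*/|\phi_*|$ and $v$ a standard normal variable independent of $\xi^\perp$. By Lemma \ref{l:path}, $D\cN(\phi_*)\xi=n_*v$, where $n_*=D\cN(\phi_*)e=\sqrt2\,p/(\br|\phi_*|)$.

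Fix $\xi^\perp$. The values of $v$ for which $\xi\in\mathcal O_\eps$ form an interval. On it $|\partial_v\mathsf b|\le C\tau$, because $|\mathsf c'(z)|\le Cz^{p-1}$ for $z\geq z_1$. Hence $\partial_v\Delta\ge n_*/2$ there, provided $r$ was chosen small, and $\partial_v\Delta\to n_*$ locally uniformly in $v$. Change the variable $v$ to $v'=\Delta/\tau$. For fixed $v'$, the corresponding $v$ exists for small $\eps$ and tends to $0$. Once $K\tau^2\le1/2$, the new integrand, divided by $\tau\eps^{-\theta}$, is bounded by
\[
Ce^{-v'^2/4}\sup_ve^{-v^2/2+\cB_\eta(\xi^\perp+ve)}\le Ce^{-v'^2/4}\int_\R e^{-v^2/2+\cB_{2\eta}(\xi^\perp+ve)}\,dv .
\]
For the inequality, move $v$ towards $0$ by at most $1$ and use \eqref{shift}. The bound is integrable in $(v',\xi^\perp)$ by \eqref{integrable}. So \eqref{main} is equivalent to $\tau\eps^{-\theta}w_*\,n_*^{-1}(4\pi\br^2)^{-1/2}\,\E e^{\cB(\xi^\perp)/2}$.

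The contributions of Steps 3 and 4 are negligible in comparison. Since $\eps^p\tau\eps^{-\theta}=|y|^{(\theta+1)/(2p)-1}$, Theorem \ref{t:laplace} holds with
\begin{equation}\label{C0}
C_0=\phi_*(T)^\theta e^{-\kappa\theta T}\times
\begin{cases}
e^{b_*}\,(2\pi\br^2\sI(\phi_*))^{-1/2}\;\E e^{\cB(\xi)/2},&p=1,\\[2pt]
|\phi_*|\,(2p\sqrt{2\pi})^{-1}\;\E e^{\cB(\xi^\perp)/2},&p>1.
\end{cases}
\end{equation}
\qed

\subsection{From averaged to pointwise asymptotics}

\begin{lemma}\label{l:harnack}
Let $F_n(T,v)=c_nf_T(y_n+v)$, with $c_n>0$ and $y_n\in\R$. Suppose that every half-plane $\{T>T_1\}$ contains a compact set on which the minimum of $F_n$ is bounded in $n$. Then $(F_n)$ is relatively compact for locally uniform convergence on $(0,\infty)\times\R$. A limit point that vanishes at some $(T_0,v_0)$ vanishes on $\{T<T_0\}$.
\end{lemma}

\begin{proof}
Let the initial point $z$ of $Z$ vary in $(0,\infty)$. By the Markov property and interior regularity, $\Prob_z(Y_T>y)$ is a smooth solution of
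\[
\partial_TF=\tfrac12\partial_z^2F-\rho\lambda z^p\partial_z\partial_yF+\tfrac12\lambda^2z^{2p}(\partial_y^2F+\partial_yF)+(\kappa z+g)\partial_zF .
\]
The coefficients do not depend on $y$, so the density and its translates in $y$ are non-negative solutions too. As $|\rho|<1$, the equation is locally uniformly parabolic. The Harnack inequality \cite{KS} bounds the supremum of such a solution on a compact set by a constant times its minimum on any compact set lying strictly later in time. This gives local bounds on $F_n$, and the interior H\"older estimate gives equicontinuity. The same inequality passes to the limit and proves the last claim.
\end{proof}

\subsection{The right tail for negative correlation}

This section proves Theorem \ref{t:spike}, so $p>1$, $\rho<0$ and $\kappa<0$. Formula \eqref{P} also defines $P_s$ for complex $s$. Write
\[
P_s(z)=z^{2p}\bigl(\omega_s(z)-\mathfrak e(s)\bigr),\qquad \mathfrak e(s)=s(s\br^2-1)\lambda^2\sim\lambda^2(s-s_*).
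\]
The function $\omega_s$ is affine in $s$. By \eqref{g}, for every $j\ge0$, as $z\to\infty$ and $s\to s_*$,
\begin{equation}\label{omega}
(z\partial_z)^j\omega_s(z)=\bigl(b(1-p)^j+o(1)\bigr)z^{1-p},\qquad (z\partial_z)^j\partial_s\omega_s(z)=O(z^{1-p}).
\end{equation}
We can therefore fix $L>z_0$ and a small disc $\D$ centred at $s_*$ with the following properties, for $s\in\D$ and $z\ge L$.
\begin{itemize}
\item $\im P_s(z)<0$ if $\im s>0$.
\item For real $s$, we have $\omega_s(z)\asymp z^{1-p}$, $-\omega_s'(z)\asymp z^{-p}$ and $\omega_s(L)>\mathfrak e(s)$.
\end{itemize}
For real $s>s_*$, the function $P_s$ then has a single zero $H=H(s)$ in $(L,\infty)$. Put $A_L(s)=2\int_L^H\sqrt{P_s}$.

Let $q$ be a large real parameter, and let $V=2q+\kappa+2\kappa zg+g^2+g'$. On $[L,\infty)$ this function is bounded and at least $q$. We shall need the equation
\begin{equation}\label{ode}
v''=(P_s+V)\,v\qquad\text{on }[L,\infty).
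\end{equation}
Let $w$ be its solution for $s=s_*$ with $w(z)\sim P_{s_*}(z)^{-1/4}\exp(-\int_L^z\sqrt{P_{s_*}})$ at infinity. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{l:weyl}
There is a function $m(s)$, continuous on $\D\cap\{\im s\ge0\}$ and analytic in its interior, with the following properties.
\begin{itemize}
\item[(i)] For real $s\le s_*$, $m(s)=v'(L)/v(L)$, where $v$ is the positive solution of \eqref{ode} that tends to zero.
\item[(ii)] $\im m(s)\sim w(L)^{-2}e^{-A_L(s)}$ as $s\downarrow s_*$ along the real axis.
\end{itemize}
Moreover $|w(L)|+|w'(L)|\le e^{o(q)}$ as $q\to\infty$.
\end{lemma}

\begin{lemma}\label{l:action}
$A_L(s_*+\eta)\sim A_0\eta^{-\ell}$ as $\eta\downarrow0$, and this relation may be differentiated twice.
\end{lemma}

\emph{Step 1: the transform.}
Since $\rho<0$ and $\kappa<0$, formula \eqref{ito} gives $\rho M_t\le|\rho|\Gamma(Z_0)+Ct+\rho N_t$. Hence
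\begin{equation}\label{expM}
\E_ze^{r\rho M_t}\le e^{r|\rho|\Gamma(z)+Ct},\qquad 0\le r\le2s_*+2 .
\end{equation}
For $q$ large, define
\[
u(s,z)=\int_0^\infty e^{-qT}\,\E_ze^{sY_T}\,dT=\int_0^\infty e^{-qT}\,\E_z\exp\bigl(s\rho M_T+\tfrac12(s^2\br^2-s)I_T\bigr)\,dT .
\]
For $s=r+it$ we have $\re(s^2\br^2-s)=\br^2(r(r-s_*)-t^2)$. So the last expression defines an analytic function of $s$ on
\[
\mathcal R=\{0<r<s_*+1,\ t^2>r(r-s_*)\},
\]
bounded by $Ce^{r|\rho|\Gamma(z)}$.

For $t^2\ge2r(r-s_*)$, the modulus of the exponential is at most $e^{r\rho M_T-\br^2t^2I_T/4}$. Integration in $t$ produces a factor $CI_T^{-1/2}$. By \eqref{neg} and \eqref{expM}, $u(r+it,z_0)$ is integrable over these values of $t$. It also tends to $0$ as $|t|\to\infty$, uniformly in $r$.

\emph{Step 2: continuation past the critical moment.}
Put $D_s(z)=\kappa z+g(z)+s\rho\lambda z^p$ and $G_s(z)=\int_L^zD_s$. For real $s<s_*$ in $\D$, the Feynman--Kac formula on compact intervals gives
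\[
\tfrac12u''+D_su'+\tfrac12(s^2-s)\lambda^2z^{2p}u-qu=-1 .
\]
Thus $\tilde u=e^{G_s}u$ is bounded on $[L,\infty)$ and solves $\tilde u''=(P_s+V)\tilde u-2e^{G_s}$.

Let $v_1,v_2$ be the solutions of \eqref{ode} with data $(1,0)$ and $(0,1)$ at $L$. They are entire in $s$. They are bounded by $C\exp(C|s-s_*|^{1/2}z^{p+1}+Cz^{(p+3)/2})$, whereas $|e^{G_s}|\le Ce^{-cz^{p+1}}$. After shrinking $\D$, the integrals
\[
\beta_i(s)=2\int_L^\infty v_i\,e^{G_s}\,dz,\qquad i=1,2,
\]
are therefore analytic in $\D$.

The decaying solution is $v=v_1+mv_2$, and $(\tilde u'v-\tilde uv')'=-2ve^{G_s}$. The Wronskian $\tilde u'v-\tilde uv'$ thus has a limit at infinity. This limit is zero, for otherwise $|\tilde u|\ge c\,v\int_L^zv^{-2}$ for large $z$, which is unbounded. Integrating from $L$, we find
\begin{equation}\label{right}
u'(s,L)+D_s(L)\,u(s,L)=m\,u(s,L)+\beta_1+m\beta_2 .
\end{equation}

For $z\le L$, the strong Markov property gives $u(s,z)=u_0(s,z)+\varpi(s,z)\,u(s,L)$, where
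\[
u_0(s,z)=\E_z\int_0^{\zeta_L}e^{sY_t-qt}dt,\qquad \varpi(s,z)=\E_z\bigl[e^{sY_{\zeta_L}-q\zeta_L};\ \zeta_L<\infty\bigr].
\]
The volatility is bounded before $\zeta_L$. So for large $q$ these two functions are bounded and analytic in $s\in\D$, with $|\varpi|\le1$. They solve the differential equation for $u$ and its homogeneous version, respectively. Their $z$-derivatives at $L$ are therefore analytic as well. Put
\[
n(s)=\varpi'(s,L)+D_s(L),\qquad \beta_0(s)=-u_0'(s,L)+\beta_1(s)+n(s)\beta_2(s).
\]
Then \eqref{right} becomes
\begin{equation}\label{mobius}
u(s,z_0)=u_0(s,z_0)+\varpi(s,z_0)\Bigl(\frac{\beta_0(s)}{n(s)-m(s)}-\beta_2(s)\Bigr).
\end{equation}
All the functions on the right, except $m$, are analytic in $\D$ and real on the real axis.

At $s=s_*$ we have $\varpi'(L)\ge0$, since $\varpi\le1=\varpi(L)$. We also have $m\le-\sqrt q$ by the maximum principle. Hence $n-m\ge1$ for large $q$. Next, $u_0'(L)\le0$, and $v_1+nv_2=w/w(L)+(n-m)v_2\ge z-L$. Hence
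\begin{equation}\label{beta}
\beta_0(s_*)\ge c>0,\qquad\text{with $c$ independent of $q$.}
\end{equation}
Shrink $\D$ so that $n-m$ does not vanish on it; the disc may now depend on $q$. By Lemma \ref{l:weyl} and reflection, \eqref{mobius} continues $u(\cdot,z_0)$ analytically to $\D\setminus[s_*,\infty)$, continuously up to each side of the cut. With $\mathcal W=n(s_*)w(L)-w'(L)>0$, we obtain
\begin{equation}\label{jump}
\im u(s+i0,z_0)=\frac{\varpi(s,z_0)\,\beta_0(s)\im m(s)}{|n(s)-m(s)|^2}\sim\frac{\varpi(s_*,z_0)\,\beta_0(s_*)}{\mathcal W^2}\,e^{-A_L(s)},\qquad s\downarrow s_*.
\end{equation}

\emph{Step 3: inversion in the space variable.}
By Fourier inversion in \eqref{mix} and Fubini's theorem,
\[
\int_0^\infty e^{-qT}f_T(y)\,dT=\frac1{2\pi i}\int_{\re s=1/2}e^{-sy}u(s,z_0)\,ds .
\]
For small $\eta_1>0$, the strip $1/2\le\re s\le s_*+\eta_1$ lies in $\mathcal R\cup\D$. Step 1 allows us to move the contour to the right edge of the strip, going around the cut. The integral becomes
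\[
\frac1\pi\int_{s_*}^{s_*+\eta_1}e^{-sy}\im u(s+i0,z_0)\,ds+O\bigl(e^{-(s_*+\eta_1)y}\bigr).
\]
By Lemma \ref{l:action}, $\eta\mapsto\eta y+A_L(s_*+\eta)$ is convex near $0$. Its minimum is attained at $\eta_y\sim(\ell A_0/y)^{1-\nu}$ and is equivalent to $c_*y^\nu$. The second derivative there is equivalent to $(\ell+1)y/\eta_y$, and $\eta_yy\to\infty$. So Laplace's method applies. It produces the factor $(2\pi\eta_y/((\ell+1)y))^{1/2}$, which is equivalent to a multiple of $y^{\nu/2-1}$.

The difference $A-A_L$ has a finite limit at $s_*$, and the infimum in \eqref{Lambdastar} is attained at points tending to $s_*$. So replacing $A_L$ by $A$ changes the minimum by a constant plus $o(1)$. With $\Upsilon(y)=y^{\nu/2-1}e^{-\Lambda^*(y)}$, we conclude that for all large $q$
\begin{equation}\label{Chat}
\frac1{\Upsilon(y)}\int_0^\infty e^{-qT}f_T(y)\,dT\ \longrightarrow\ \hat C(q):=c_0\,\frac{\varpi(s_*,z_0)\,\beta_0(s_*)}{\mathcal W^2},
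\end{equation}
where
\[
c_0=\Bigl(\frac{2(\ell A_0)^{1-\nu}}{\pi(\ell+1)}\Bigr)^{1/2}\exp\bigl(\lim_{s\downarrow s_*}(A-A_L)(s)\bigr)
\]
does not depend on $q$.

\emph{Step 4: fixed maturity.}
By the continuity theorem for Laplace transforms \cite[XIII.1]{Feller}, the measures $f_T(y)\,dT/\Upsilon(y)$ converge vaguely to a measure on $[0,\infty)$ with transform $\hat C$. In particular, their masses on compact intervals are bounded. Apply Lemma \ref{l:harnack} along any sequence $y_n\to\infty$. Every limit point, evaluated at $v=0$, is a density of the limit measure on $(0,\infty)$. So $f_T(y)/\Upsilon(y)$ converges locally uniformly to a continuous function $C_T\ge0$.

It remains to show that $C_T>0$. The argument leading to \eqref{Chat} also applies when $Z$ starts from $L$. It shows that $\hat C(q)/\varpi(s_*,z_0)$ is a limit of Laplace transforms, hence non-increasing in $q$. Since $\varpi(s_*,z_0)\to0$ as $q\to\infty$, the limit measure has no atom at $0$.

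On the other hand, $\varpi(s_*,z_0)\ge e^{-o(q)}$, because $\Prob(\zeta_L<t)>0$ for every $t>0$. The equation for $\varpi$ on $[z_0,L]$ and $|\varpi|\le1$ give $|n(s_*)|\le Cq$. So $\mathcal W\le e^{o(q)}$ by Lemma \ref{l:weyl}. Together with \eqref{beta}, this gives $\hat C(q)\ge e^{-o(q)}$. The limit measure therefore charges every interval $(0,t)$. By the last statement of Lemma \ref{l:harnack}, $C_T>0$ for all $T>0$. \qed

\subsection{The right tail for positive correlation}

This section proves Theorem \ref{t:explosion}. Let $\Q$ be the law of \eqref{model} with $\rho\sigma X^{\gamma+\delta}$ added to the drift of $X$ and $X^{2\delta}$ added to the drift of $Y$. It is defined up to the explosion time $\zeta=\lim_n\zeta_n$. Girsanov's theorem, applied up to $\zeta_n$ with $n\to\infty$, gives
\begin{equation}\label{share}
\E[e^{Y_T}\psi(Y_T)]=\E^\Q[\psi(Y_T);\ T<\zeta],\qquad\psi\ge0 .
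\end{equation}
In particular $\E e^{Y_T}=\Q(\zeta>T)$.

Under $\Q$ we have $Y=I/2+N^1$, where $N^1$ is a local martingale with bracket $I$. Apply It\^o's formula to $\Gamma(Z)$ and use $p+1<2p$. For every $\eta>0$,
\begin{equation}\label{GammaQ}
|\Gamma(Z_t)-\rho I_t-N^2_t|\le\eta I_t+C_\eta(1+t),\qquad t<\zeta,
\end{equation}
where $N^2$ is a local martingale with bracket at most $I$. If $\zeta$ and $I_\zeta$ were both finite, $\Gamma(Z)$ would stay bounded. So on $\{\zeta<\infty\}$ we have $I_\zeta=\infty$, and $Y_t\to+\infty$ as $t\uparrow\zeta$.

Take non-negative $\varphi\in C_c^1(0,\infty)$ and $\psi\in C_c(\R)$, and put
\[
\Upsilon(y)=\frac2{\lambda^2}\Bigl(\frac{2\rho(p+1)y}\lambda\Bigr)^{-2p/(p+1)}.
\]
By the exponential martingale inequality, outside an event of probability $4e^{-2\eta^2y}$ we have $|N^i_t|\le\eta(y+I_t)$ for $i=1,2$ and all $t<\zeta$. Outside that event, if $\varphi(t)\psi(Y_t-y)\ne0$ and $y$ is large, then $I_t=2y(1+O(\eta))$. By \eqref{GammaQ}, $\Gamma(Z_t)=2\rho y(1+O(\eta))$, so that
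\[
dt=\tfrac12\Upsilon(y)(1+O(\eta))\,dI_t .
\]
The process $Y$ is a Brownian motion with drift $1/2$ run by the clock $I$. Hence $\int_0^\zeta\psi(Y_t-y)\,dI_t$ is bounded in $L^2$, uniformly in $y$, and the exceptional event is negligible. As $\eta$ is arbitrary,
\begin{equation}\label{clock}
\frac1{\Upsilon(y)}\E^\Q\int_0^\zeta\varphi(t)\psi(Y_t-y)\,dt=\frac12\E^\Q\int_0^\zeta\varphi(t)\psi(Y_t-y)\,dI_t+o(1).
\end{equation}

The bounded function $\Psi(v)=\int\psi(v')(1-e^{v'-v})^+dv'$ solves $\Psi''+\Psi'=\psi$, with $\Psi(-\infty)=0$ and $\Psi(+\infty)=\int\psi$. Apply It\^o's formula to $\varphi(t)\Psi(Y_t-y)$ and localize. The first term on the right of \eqref{clock} equals
\[
\E^\Q[\varphi(\zeta)]\int\psi-\E^\Q\int_0^\zeta\varphi'(t)\Psi(Y_t-y)\,dt,
\]
with $\varphi(\infty)=0$. The last expectation tends to $0$ by dominated convergence. By \eqref{share}, the measures $e^{y+v}f_T(y+v)\,dT\,dv/\Upsilon(y)$ therefore converge vaguely to $\Q(\zeta\in dT)\,dv$.

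Lemma \ref{l:harnack} upgrades this to locally uniform convergence. In particular $\zeta$ has a continuous density on $(0,\infty)$, which is $-\frac d{dT}\E e^{Y_T}$.

For positivity it suffices, by the same lemma, that $\Q(\zeta<t)>0$ for every $t>0$. Any level $z>z_0$ is reached before $t/2$ with positive probability. Start from a large $z$ and let $\tilde B$ be the Brownian motion driving $Z$ under $\Q$. On $\{\sup_{[0,1]}|\tilde B|\le1\}$, the derivative of $Z-\tilde B$ is at least $c(Z-\tilde B)^p$. So explosion occurs within time $Cz^{1-p}$, which is less than $t/2$ for large $z$. \qed

\subsection{Proof of the wing estimates}

\begin{proof}[Proof of Corollary \ref{c:smile}]
For $\rho<0$ the drift added in \eqref{share} is negative. There is then no explosion, and $e^Y$ is a martingale. Let $e^{-L_+(k)}$ be the price of the call with strike $e^k$, and $e^{-k-L_-(k)}$ that of the put with strike $e^{-k}$. Integrating Theorems \ref{t:spike} and \ref{t:laplace} gives
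\[
L_+(k)=(s_*-1)k+(c_*+o(1))k^\nu,\qquad L_-(k)\sim\cE(\phi_*)k^{1/p}.
\]
By Gulisashvili's formulas \cite[(1) and (2)]{Gul},
\[
\sqrt T\,\Sigma_T(\pm k)=\sqrt{2(k+L_\pm)}-\sqrt{2L_\pm}+O\bigl(L_\pm^{-1/2}\log L_\pm\bigr).
\]
It remains to expand the square roots, using $s_*-1=\rho^2/\br^2$.
\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{l:path}]
\emph{The case $p=1$.} Completing the square shows that, for every $s$,
\begin{equation}\label{J0}
J_0(\phi)=s\varsigma+\mathcal Q_s(\phi)+\frac{(\varsigma+\partial_s\mathcal Q_s(\phi))^2}{2\br^2\sI(\phi)} .
\end{equation}
For $\phi\ne0$, $\mathcal Q_s(\phi)$ is a strictly concave quadratic function of $s$, and $\mathcal Q_0=\cE$ is coercive on $\cH$. So $\{s:\mathcal Q_s\ge0\}$ is a compact interval with $0$ in its interior.

At $s=s_\varsigma$ the form is non-negative but not coercive. Being a compact perturbation of $\cE$, it has a non-trivial kernel. The kernel consists of solutions of a linear second order equation with $\phi_0=0$, so it is a line. As $\mathcal Q_s(|\phi|)=\mathcal Q_s(\phi)$, it is spanned by some $e\ge0$. Concavity in $s$ gives $\varsigma\,\partial_s\mathcal Q_s(e)<0$.

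By \eqref{J0}, $J_0\ge|s_\varsigma|$, with equality in $\cH_+$ only at the multiple $\phi_*$ of $e$ for which $\partial_s\mathcal Q_s=-\varsigma$. This last equation is the stated formula for $\cN(\phi_*)$, and $\mu_*=-\cN(\phi_*)$ by the first order condition. The Hessian of $J_0$ at $\phi_*$ is
\[
|k|^2-\cB(k)=2\mathcal Q_s(k)+\frac{(D\partial_s\mathcal Q_s(\phi_*)k)^2}{\br^2\sI(\phi_*)} .
\]
The first term vanishes only on multiples of $\phi_*$, and the second is positive on these. Since $\cB$ is compact, the Hessian is coercive.

\emph{The case $p>1$.} A non-negative minimizer $\phi_*$ exists by the direct method. Its Lagrange multiplier is positive, as one sees by testing against $\phi_*$. So a positive multiple $\psi$ of $\phi_*$ solves
\[
\ddot\psi=\kappa^2\psi-\psi^{2p-1},\qquad\psi_0=0,\qquad\dot\psi_T=\kappa\psi_T .
\]
In this case, as for $p=1$, uniqueness for the Cauchy problem shows that $\phi_*>0$ on $(0,T]$ and $\dot\phi_*(0)>0$.

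Consider the solution with $\psi_0=0$ and $\dot\psi_0=v>0$ as long as it is positive, and put $\omega=\dot\psi/\psi$. Conservation of energy reads
\[
\omega^2-\kappa^2+\psi^{2p-2}/p=v^2/\psi^2 .
\]
This determines $\psi=\Psi(\omega,v)$, with $\partial_v\Psi>0$. Moreover
\[
-\dot\omega=\omega^2-\kappa^2+\psi^{2p-2}=v^2/\psi^2+(1-1/p)\psi^{2p-2}>0 .
\]
So $\omega$ takes the value $\kappa$ exactly once, at the time
\[
\mathcal T(v)=\int_\kappa^\infty\frac{d\omega}{\omega^2-\kappa^2+\Psi(\omega,v)^{2p-2}} .
\]
The function $\mathcal T$ is differentiable by the implicit function theorem. The integrand has a negative derivative in $v$, so $\mathcal T'<0$ by Fatou's lemma. Hence $\psi$ is unique, and so is $\phi_*$.

On the tangent space $\{k:\int\psi^{2p-1}k=0\}$, the second variation
\[
\mathcal S(k,k):=|k|^2-(2p-1)\int\psi^{2p-2}k^2=|k|^2-\mu_*D^2\cN(\phi_*)(k,k)
\]
is non-negative. Suppose it vanishes at a tangent $k\ne0$. Then $\mathcal S(k,k')=c'\int\psi^{2p-1}k'$ for some $c'\in\R$ and all $k'\in\cH$. Since $\mathcal S(k,\psi)=(2-2p)\int\psi^{2p-1}k=0$, we get $c'=0$. So $k$ solves the linearized boundary value problem and is a multiple of $\partial_v\psi$. The condition $\dot k_T=\kappa k_T$ then says that $\partial_v\omega(T)=0$. But $\partial_v\omega(T)=-\dot\omega(T)\mathcal T'(v)\ne0$. Hence the second variation is positive on the tangent space.

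If no pair $(K,c)$ existed, there would be unit vectors $k_n$ with
\[
\mu_*D^2\cN(\phi_*)(k_n,k_n)-n(D\cN(\phi_*)k_n)^2\ge1-1/n .
\]
A weak limit point $k$ would be tangent and satisfy $\mu_*D^2\cN(\phi_*)(k,k)\ge1\ge|k|^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:weyl}]
We use the Liouville--Green bounds \cite[Chapter 6]{Olver}, in the following form. Let $P$ be complex, $C^2$ and non-vanishing on an interval with right end $z'$, and take continuous roots with $\re P^{1/2}\ge0$. Let $\Xi$ be a primitive of $P^{1/2}$, and put
\[
\mathsf k=P^{-1/2}V-P^{-1/4}(P^{-1/4})'',\qquad\cK(z,z')=\int_z^{z'}|\mathsf k|.
\]
For a solution of $v''=(P+V)v$, define $e_1,e_2$ by
\[
P^{1/4}v=e^{-\Xi}(1+e_1),\qquad(P^{1/4}v)'=-P^{1/2}e^{-\Xi}(1+e_2).
\]
Then
\begin{equation}\label{LG}
|e_i(z)|\le\bigl(1+|e_1(z')|+|e_2(z')|\bigr)e^{\cK(z,z')}-1,\qquad i=1,2 .
\end{equation}
If $z'=\infty$ and $\cK<\infty$, there is a solution satisfying \eqref{LG} with $e_1(z')=e_2(z')=0$. Both facts follow by iterating the Volterra equation for $1+e_1$. Its kernel is $\frac12(1-e^{-2(\Xi(\tilde z)-\Xi(z))})\mathsf k(\tilde z)$ for $\tilde z\ge z$, and is bounded by $|\mathsf k(\tilde z)|$.

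\emph{Step 1: $s\ne s_*$.}
Locally uniformly in $s\in\D\setminus\{s_*\}$ with $\im s\ge0$, and for large $z$, we have $|P_s|\asymp z^{2p}$ and $\im P_s\le0$. Choose $\arg P_s^{1/2}\in[-\pi/2,0]$. Since $p>1$, $\cK(z,\infty)$ is finite. The iteration gives a solution $v_s$ of \eqref{ode} that is locally continuous in $s$, and analytic for $\im s>0$. Set $m=v_s'(L)/v_s(L)$. This is well defined, and $\im m\ge0$, for the following reasons.
\begin{itemize}
\item If $\im s>0$, then $\im(v_s'\bar v_s)$ has derivative $\im P_s\,|v_s|^2\le0$ and tends to $0$ at infinity. So it is positive at $L$.
\item If $s$ is real and $s<s_*$, then $P_s+V>0$ and $v_s$ tends to zero, so it has no zero.
\item If $s$ is real and $s>s_*$, normalize $v_s\sim|P_s|^{-1/4}\exp(i\int_H^z|P_s|^{1/2})$. Then $\im(v_s'\bar v_s)\equiv1$, so
\begin{equation}\label{flux}
\im m(s)=|v_s(L)|^{-2}.
\end{equation}
\end{itemize}

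\emph{Step 2: $s\uparrow s_*$.}
For real $s\le s_*$ we have $P_s\ge cz^{p+1}$ and $|P_s^{(j)}|\le Cz^{-j}P_s$. So $\cK(z,\infty)\le Cqz^{-(p-1)/2}$, uniformly in $s$. Normalize $v_s$ like $w$. By \eqref{LG}, these solutions are locally bounded in $C^1$. Every limit point as $s\uparrow s_*$ solves the equation for $s_*$ and has the asymptotics of $w$, so it equals $w$. Thus $m(s)\to m(s_*):=w'(L)/w(L)$.

For any $L'>L$, the same bound gives $|w(L')|+|w'(L')|\le C_{L'}\exp(CqL'^{-(p-1)/2})$. Solving \eqref{ode} back to $L$ costs a factor at most $\exp(C_{L'}\sqrt q)$. As $L'$ is arbitrary, $|w(L)|+|w'(L)|\le e^{o(q)}$.

\emph{Step 3: $s\downarrow s_*$.}
Now $q$ is fixed and $H\to\infty$. By \eqref{omega}, $|P_s|$ is comparable to $z^{p+1}$ on $[L,H/2]$, to $H^p|z-H|$ on $[H/2,2H]$, and to $H^{1-p}z^{2p}$ on $[2H,\infty)$. Also $|P_s^{(j)}|\le Cz^{-j}(z^{p+1}+H^{1-p}z^{2p})$. Let $d=|P_s'(H)|^{-1/3}\asymp H^{-p/3}$. We have
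\[
|\mathsf k|\le C\bigl(|P_s|^{-1/2}+|P_s''||P_s|^{-3/2}+|P_s'|^2|P_s|^{-5/2}\bigr).
\]
Integrating this bound, for fixed $z\ge L$ and $t\ge1$,
\begin{equation}\label{K}
\limsup_{s\downarrow s_*}\cK(H+td,\infty)\le Ct^{-3/2},\qquad
\limsup_{s\downarrow s_*}\cK(z,H-td)\le C\bigl(z^{-(p-1)/2}+t^{-3/2}\bigr).
\end{equation}

The function $t\mapsto d^{-1/2}v_s(H+td)$ solves an equation whose coefficient $d^2(P_s+V)(H+td)$ converges to $-t$, locally uniformly. By \eqref{LG} and the first bound in \eqref{K}, these functions are locally bounded in $C^1$. Each limit point solves $\mathsf v''=-t\,\mathsf v$ and satisfies $\mathsf v(t)\sim t^{-1/4}e^{2it^{3/2}/3}$ as $t\to+\infty$. In terms of Airy functions, the limit is therefore
\[
\mathsf v(t)=\sqrt\pi\,e^{-i\pi/4}\bigl(\mathrm{Bi}(-t)+i\,\mathrm{Ai}(-t)\bigr).
\]
As $t\to+\infty$, $\mathsf v(-t)=e^{-i\pi/4}t^{-1/4}e^{2t^{3/2}/3}(1+O(t^{-3/2}))$, and this relation may be differentiated.

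Consider $\tilde v_s=e^{i\pi/4}e^{-A_L(s)/2}v_s$ on $[L,H-td]$, with $\Xi=\int_L^z\sqrt{P_s}$. Since $\Xi(H-td)=A_L(s)/2-\frac23t^{3/2}+o(1)$, the errors $e_i$ of $\tilde v_s$ at $H-td$ are $O(t^{-3/2})+o(1)$. Apply \eqref{LG} and the second bound in \eqref{K}, and let $t\to\infty$. The family $\tilde v_s$ is locally bounded in $C^1$, and each limit point has the asymptotics of $w$. Hence $\tilde v_s\to w$ locally in $C^1$. So $m(s)\to m(s_*)$, and \eqref{flux} gives (ii).

\emph{Step 4: continuity at $s_*$.}
On a smaller half-disc, $1/(m+i)$ is analytic and bounded by $1$. It is continuous up to the boundary except possibly at $s_*$, and by Steps 2 and 3 its boundary values are continuous at $s_*$ too. It is therefore the harmonic extension of a continuous function, hence continuous at $s_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:action}]
Let $s=s_*+\eta$ and $\vartheta=\eta\,\partial_\eta$. Differentiating the identity $\omega_s(H)=\mathfrak e(s)$ and using \eqref{omega}, we get
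\[
H^{p-1}\sim b/(\lambda^2\eta),\qquad\vartheta\log H\to-1/(p-1),\qquad\vartheta^2\log H\to0 .
\]
Substituting $z=Ht$,
\[
A_L(s)=2H^{(p+3)/2}\int_{L/H}^1t^p\sqrt{\Omega}\;dt,\qquad
\Omega(\eta,t)=-H^{p-1}\int_t^1(z\partial_z\omega_s)(Ht')\,\frac{dt'}{t'} .
\]
By \eqref{omega}, $\Omega\asymp t^{1-p}-1$ on $[L/H,1]$, and $\vartheta\Omega$ and $\vartheta^2\Omega$ are $O(t^{1-p}-1)$. For fixed $t$, $\Omega\to b(t^{1-p}-1)$, while $\vartheta\Omega$ and $\vartheta^2\Omega$ tend to $0$. When $\vartheta$ is applied once or twice to $A_L$, the terms coming from the lower limit of integration are $O(1)$. Finally,
\[
\int_0^1t^p\sqrt{t^{1-p}-1}\,dt=\frac{\mathrm B(\ell,3/2)}{p-1}.
\]
By dominated convergence, $\vartheta^jA_L\sim(-\ell)^jA_0\eta^{-\ell}$ for $j=0,1,2$.
\end{proof}

\end{document}
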